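\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\Lt}{\widetilde{\mathcal L}}
\newcommand{\bl}{\bm\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rt}{\mathrm{right}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\LARGE\bf The steady state of the open multispecies stirring process\\[2pt] beyond the integrable case}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We consider the multispecies stirring process on a chain of $L$ sites between two reservoirs, with at most $\nu$ particles per site. Its stationary correlations are known in closed form in the integrable case $\nu=1$. We prove that, for every $\nu$ and all positive reservoir rates, the same formula evaluated at rescaled positions gives the $m$-point correlations with relative error $O(m/L^2)$, uniformly in $m$. The stationary probability of every configuration, however atypical, is identified up to a factor $1+O(1/L)$, and this rate is optimal. We also prove that the connected $m$-point correlations equal $\nu L^{1-m}$ times the scaling functions of the simple exclusion process, up to $O(L^{-m})$. The proofs combine an approximate matrix product ansatz with the maximum principle for the dual process.
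\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
A chain coupled to two reservoirs at different densities relaxes to a steady state with weak long-range correlations \cite{Spohn}. For the symmetric simple exclusion process (SSEP) this state is given by the matrix product ansatz \cite{DEHP}. Macroscopic fluctuation theory \cite{MFT} predicts that its large-scale features do not depend on integrability, but little of this is proved at the level of correlations. Derrida, Lebowitz and Speer \cite{DLS} showed that the connected $m$-point correlations of the SSEP scale as $L^{1-m}$, and suggested that other diffusive systems behave in the same way. Frassek and Giardin\`a \cite{FG}, who solved the integrable harmonic process, ask how universal the limiting functions are. In this paper we determine the steady state of a family of non-integrable models, with an error of optimal order.

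\paragraph{The model.}
We study the {\em multispecies stirring process with open boundaries} of Casini, Frassek and Giardin\`a \cite{CFG}, on a chain with maximal occupancy $\nu$. With one species it is the partial exclusion process of \cite{SS}. Theorem~2 of \cite{CFG}, which builds on \cite{Vanicat,Frassek}, gives all stationary correlations in closed form when $\nu=1$. For $\nu\ge2$, correlations are expressed in \cite[Section~5.1]{CFG} through absorption probabilities, which are computed there for one dual particle.

Other results for $\nu\geq2$ concern one species. The covariance is explicit for particular reservoir rates \cite{GKRV,CGGR}, and two-point correlations are estimated for general rates in \cite{FGJS}. The dependence of centred correlations on the reservoir densities is determined in \cite{FRS}. The steady state of the exclusion process on any graph is a mixture of product measures \cite{AFG}, whose weights are computed there for the SSEP chain. For $\nu\ge2$ we know of no earlier result that identifies the connected correlations of order $m\geq3$, or the stationary probabilities beyond the exponential scale.

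\paragraph{Organization of the paper and main results.}
Section~\ref{sec:model} defines the process and its dual. Section~\ref{sec:results} states three results, valid for every $\nu$, any number of species and all positive reservoir rates. Theorem~\ref{thm:corr} extends the formula of \cite{CFG} to correlations of every order, with relative error $O(m/L^2)$. Theorem~\ref{thm:ness} gives the whole stationary measure with relative error $O(1/L)$, and shows that this error cannot be reduced. Theorem~\ref{thm:cum} establishes the scaling proposed in \cite{DLS} for these models, with the same limiting functions as for the SSEP. Section~\ref{sec:mpa} constructs an approximate matrix product state. Sections~\ref{sec:proof12} and~\ref{sec:proof3} contain the proofs, and the Appendix collects estimates for stirring particles.

\section{The stirring process with open boundaries}\label{sec:model}

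\subsection{The process generator}
Each site $x\in\{1,\dots,L\}$, $L\ge3$, holds $n^x_A$ particles of colour $A\in\{1,\dots,N\}$, with $\sum_An^x_A=\nu$. The colour $N$ stands for holes. Given rates $\alpha_A,\beta_A>0$, the generator is
\begin{align*}
\mathcal Lf(\bm n)={}&\sum_{x=1}^{L-1}\sum_{A,B}n_A^xn_B^{x+1}\big[f(\bm n-\bm\delta_A^x+\bm\delta_B^x+\bm\delta_A^{x+1}-\bm\delta_B^{x+1})-f(\bm n)\big]\\
&+\sum_{A,B}\alpha_An_B^1\big[f(\bm n+\bm\delta_A^1-\bm\delta_B^1)-f(\bm n)\big]+\sum_{A,B}\beta_An_B^L\big[f(\bm n+\bm\delta_A^L-\bm\delta_B^L)-f(\bm n)\big].
\end{align*}
We write $\mu$ for the stationary measure and set
\[
|\alpha|=\sum_A\alpha_A,\qquad |\beta|=\sum_A\beta_A,\qquad \rho^\lf_A=\frac{\alpha_A}{|\alpha|},\qquad \rho^\rt_A=\frac{\beta_A}{|\beta|},\qquad \Delta_A=\rho^\rt_A-\rho^\lf_A .
\]
The constants $K,c>0$ depend only on $\nu,\alpha,\beta$ and may change from line to line. In Theorem~\ref{thm:cum} and its proof they may also depend on $m$ and on an exponent $\theta$.

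\subsection{Duality}
As in \cite{GKRV}, split each site into $\nu$ {\em slots}, and let slot $s$ carry a colour $\tau_s$. Any two slots on neighbouring sites swap colours at rate $1$. Each slot of site $1$ is resampled from $\rho^\lf$ at rate $|\alpha|$, and each slot of site $L$ from $\rho^\rt$ at rate $|\beta|$. Counting colours on each site gives the process above. The stationary law of $(\tau_s)$ is invariant under permutations within a site.

A {\em letter} is an affine function $\ell(z)$. It is {\em live} if its slope $\ell'$ is non-zero; live letters are the dual particles. A dual configuration $\bl=(\ell_s)$ puts a letter on each slot. Slots on neighbouring sites swap letters at rate $1$. A letter on site $1$ is replaced by the constant $\ell(0)$ at rate $|\alpha|$, and a letter on site $L$ by $\ell(1)$ at rate $|\beta|$. Call $\Lt$ the generator, and $u(\bl)$ the expected product of the letters once they have all become constant. Then
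\begin{equation}\label{eq:harm}
\Lt u=0,\qquad u(\bl)=\prod_s\ell_s\quad\text{if all letters are constant}.
\end{equation}
For functions $f_s$ of the colour we have, in the steady state,
\begin{equation}\label{eq:dual}
\E\Big[\prod_sf_s(\tau_s)\Big]=u(\bl),\qquad \ell_s(z)=\sum_Af_s(A)\big(\rho^\lf_A+z\Delta_A\big).
\end{equation}
To see this, follow each slot backwards in time until it meets a resampling. Different slots meet different resamplings, which give them independent colours. Equation \eqref{eq:dual} is the labelled form of the duality in \cite[Theorem~1]{CFG}; see also \cite{AFG}.

\section{Correlations and steady state for the non-integrable chain}\label{sec:results}

Define
\begin{equation}\label{eq:y}
y_\lf=\frac{\nu^2}{|\alpha|},\qquad y_\rt=\frac{\nu^2}{|\beta|},\qquad y(x)=y_\lf+\nu(x-1),\qquad Y=y(L)+y_\rt,
\end{equation}
and $h=(\nu-1)/2$, $a=y_\lf+h$, $b=y_\rt+h$.

\subsection{Correlations in the non-equilibrium steady state}
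Take distinct slots $s_1,\dots,s_m$ on sites $x_1\le\dots\le x_m$, and colours $A_1,\dots,A_m$. The $m$-point correlation is
\[
\mathcal C=\E\Big[\prod_{k=1}^m\one_{\{\tau_{s_k}=A_k\}}\Big].
\]
If the sites are distinct, it equals $\nu^{-m}\E[\prod_kn^{x_k}_{A_k}]$. In general it is a normalized factorial moment, namely the expectation of the duality function of \cite{CFG} when no $A_k$ is a hole.

\begin{theorem}[Correlations of every order]\label{thm:corr}
Suppose that each of the end sites $1$ and $L$ occurs at most once among the $x_k$, and let
\begin{equation}\label{eq:G}
\mathcal G=\sum_{q=0}^m\ \sum_{1\le k_1<\dots<k_q\le m}\ \prod_{k\notin\{k_1,\dots,k_q\}}\rho^\lf_{A_k}\ \prod_{i=1}^q\Delta_{A_{k_i}}\,\frac{y(x_{k_i})-i+1}{Y-i+1}.
\end{equation}
Then, with $K$ independent of $L$, $m$, the sites and the colours,
\[
|\mathcal C-\mathcal G|\le K\,\frac{m}{L^2}\,\mathcal C .
\]
\end{theorem}

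\begin{remark}
For $\nu=1$ one has $\mathcal C=\mathcal G$. If moreover $|\alpha|=|\beta|=1$, then $y(x)=x$, $Y=L+1$, and \eqref{eq:G} is \cite[Theorem~2]{CFG} expanded around the left density. For one species and $|\alpha|=|\beta|=\nu$, \eqref{eq:G} is formally the exact formula of \cite{FG} for the harmonic process at $2s=-\nu$. The restriction on the end sites serves only to keep \eqref{eq:G} simple: Proposition~\ref{prop:comp} below covers all configurations.
\end{remark}

\subsection{Steady state}
Consider the integrable process ($\nu=1$) on $\nu(L-2)$ sites, with reservoir rates $\rho^\lf_A/(a+1)$ and $\rho^\rt_A/(b+1)$. Its steady state is explicit \cite{Vanicat,CFG}. Group its sites into consecutive blocks of length $\nu$, and let $n^2,\dots,n^{L-1}$ be the colour counts of the blocks. Let $n^1\sim\mathrm{Multinomial}(\nu,\rho^\lf)$ and $n^L\sim\mathrm{Multinomial}(\nu,\rho^\rt)$ be independent of these and of each other. We call $\mu^*$ the law of $(n^1,\dots,n^L)$.

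\begin{theorem}[Non-equilibrium steady state]\label{thm:ness}
For every $\nu$,
\[
\max_{\bm n}\left|\frac{\mu(\bm n)}{\mu^*(\bm n)}-1\right|\le\frac KL .
\]
If $\nu\ge2$ and $\rho^\lf\neq\rho^\rt$, the left-hand side is at least $c/L$ for all large $L$.
\end{theorem}

Thus every event has asymptotically the same probability under $\mu$ and $\mu^*$. This includes large deviation events, together with their prefactors.

\subsection{Connected correlations}
Define polynomials $\psi_m(v_1,\dots,v_m)$ by $\psi_1(v)=v$ and, for $m\ge2$,
\begin{equation}\label{eq:psi}
\psi_m(v_1,\dots,v_m)=-(1-v_m)\sum_{(B_1,\dots,B_j)}\ \prod_{i=1}^j|B_i|\,\psi_{|B_i|}(v_{B_i}).
\end{equation}
The sum runs over ordered partitions of $\{1,\dots,m-1\}$ into non-empty blocks, and $v_B$ lists the $v_k$, $k\in B$, in order of their indices. These are the scaling functions of the SSEP found in \cite{DLS}; see \eqref{eq:cumword} below.

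\begin{theorem}[Universality of the connected correlations]\label{thm:cum}
Fix $m\ge2$. Uniformly in $1\le x_1<\dots<x_m\le L$, the joint cumulant under $\mu$ satisfies
\[
\kappa\big(n^{x_1}_{A_1},\dots,n^{x_m}_{A_m}\big)=\frac{\nu}{L^{m-1}}\,\psi_m\Big(\frac{x_1}L,\dots,\frac{x_m}L\Big)\prod_{k=1}^m\Delta_{A_k}+O(L^{-m}).
\]
\end{theorem}

\paragraph{Examples.} Formula \eqref{eq:psi} gives $\psi_2=-v_1(1-v_2)$ and $\psi_3=2v_1(1-2v_2)(1-v_3)$. For $\nu=1$ these agree with the exact cumulants in \cite{DLS,CFG}, whose finite-size corrections are already of order $L^{-m}$.

\subsection{Strategy}
We build an approximate solution $U$ of \eqref{eq:harm}, starting from the integrable matrix product with $\nu$ operators per site. Applying $\Lt$ produces defects in which $k$ dual particles meet, each of relative size $L^{-k}$.
\begin{itemize}
\item The defects with $k=1$ telescope, and in the bulk those with $k=2$ are removed by a change of the site operator.
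\item The defect with $k=3$ is odd under reflection. It can therefore be cancelled by a {\em summable} three-particle corrector, in the spirit of the non-gradient method \cite{KL}.
\item What remains is $O(L^{-4})$ per particle in the bulk. Over the lifetime $L^2$ of the particles this adds up to $m/L^2$.
\end{itemize}
Theorem~\ref{thm:cum} uses the same $U$, with nilpotent letters. We give the proofs for $\nu\ge2$; for $\nu=1$ the product is exact and only Lemma~\ref{lem:words} is needed. All upper bounds are trivial for bounded $L$, so we take $L$ large.

\section{An approximate matrix product ansatz}\label{sec:mpa}

\subsection{The algebra}
Let $\mathcal A$ be the algebra generated by $\sC,\sD$ with $\sC\sD-\sD\sC=\sC$, so that $\sC^p\sD=(\sD+p)\sC^p$. Define a linear functional by
\[
\langle\sD^i\sC^p\rangle=a^i\,(a+b)(a+b+1)\cdots(a+b+p-1).
\]
It satisfies $\langle\sD w\rangle=a\langle w\rangle$ and $\langle w(\sC-\sD)\rangle=b\langle w\rangle$ for $w\in\mathcal A$. To a letter we associate $X(\ell)=\ell(0)\sC+\ell'\sD$, and to a word $w=(\ell_1,\dots,\ell_n)$ the value $\langle w\rangle=\langle X(\ell_1)\cdots X(\ell_n)\rangle$. This is the ansatz of \cite{DEHP,Vanicat}: up to normalization, $\langle w\rangle$ is the expectation \eqref{eq:dual} for the integrable chain with $n$ sites and total reservoir rates $1/a$, $1/b$. We have
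\begin{gather}
X(\ell)X(k)-X(k)X(\ell)=k'X(\ell)-\ell'X(k),\label{eq:swap}\\
\langle X(\ell)w\rangle=\ell(0)\langle\sC w\rangle+a\ell'\langle w\rangle,\qquad \langle wX(\ell)\rangle=\ell(1)\langle w\sC\rangle-b\ell'\langle w\rangle.\label{eq:ends}
\end{gather}
Let $w^{i\to1}$ be $w$ with $\ell_i$ replaced by $1$. Commuting $\sD$ to the left and $\sC-\sD$ to the right gives
\begin{equation}\label{eq:insert}
\begin{aligned}
\langle w\text{ with $\sD$ inserted after }\ell_j\rangle&=a\langle w\rangle+\sum_{i\le j}\ell_i(0)\langle w^{i\to1}\rangle,\\
\langle w\text{ with $\sC-\sD$ inserted after }\ell_j\rangle&=b\langle w\rangle+\sum_{i>j}\ell_i(1)\langle w^{i\to1}\rangle.
\end{aligned}
\end{equation}
On polynomials of degree at most $n$, define the linear map $S_n$ by
\[
S_n(\ell_1\cdots\ell_n)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}X(\ell_{\sigma(1)})\cdots X(\ell_{\sigma(n)}).
\]
Let $P_x$ be the product of the letters on site $x$, and call the sites $2,\dots,L-1$ {\em inner}. For a set $J$ of inner slots put
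\begin{equation}\label{eq:F}
F_J(\bl)=P_1(0)P_L(1)\prod_{s\in J}\ell_s'\ \Big\langle\sC\,S(P_2^J)\cdots S(P_{L-1}^J)\,\sC\Big\rangle .
\end{equation}
Here $P_x^J$ is the product of the letters of site $x$ outside $J$, and $S$ means $S_n$ with $n$ the number of these letters. We write $F=F_\emptyset$ and $Z=\langle\sC^{\nu(L-2)+2}\rangle$. The two extra factors $\sC$ shift $a,b$ to $a+1,b+1$. Hence {\em $F/Z$ is the expectation \eqref{eq:dual} under $\mu^*$}, with colours arranged uniformly within each site.

On the end sites we shall also use the operators
\[
T_\lf(P)=P(0)\sC+y_\lf P'(0),\qquad T_\rt(P)=P(1)\sC-y_\rt P'(1).
\]

\subsection{Estimates on words}
We work in two settings at once.
\begin{itemize}
\item[(P)] All letters satisfy $\rho_*\le\ell(0),\ell(1)\le1$, where $\rho_*>0$ is the smallest reservoir density. The symbol $\cO(1)$ denotes a bounded quantity.
\item[(N)] The number $m$ is fixed, and $\varepsilon_1,\dots,\varepsilon_m$ are commuting variables with $\varepsilon_i^2=0$. There are $m$ particles, with letters $1+\varepsilon_iz$, and all other letters are $1$. For $\Phi=\sum_B\Phi_B\prod_{i\in B}\varepsilon_i$, we write $\Phi=\cO(1)$ if $|\Phi_B|\le KL^{-|B|}$ for all $B\subset\{1,\dots,m\}$. This class is closed under products, and under inverses and logarithms when $\Phi_\emptyset\ge c$.
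\end{itemize}
In both settings $\ell'/L=\cO(1)$.

\begin{lemma}\label{lem:words}
Let $w$ be a word of length $n$, and let $\bar w$ be obtained by deleting one letter $\ell$.
\begin{enumerate}
\item[(i)] In setting (P), $\langle w\rangle>0$ and $c/n\le\langle\bar w\rangle/\langle w\rangle\le K/n$.
\item[(ii)] In setting (N), let $n=\nu L+O(1)$. If the particles of $B$ occupy the positions $p_1<\dots<p_q$ of $w$, then
\begin{equation}\label{eq:cumword}
(\log\langle w\rangle)_B=n^{1-q}\psi_q(p_1/n,\dots,p_q/n)+O(n^{-q}).
\end{equation}
Moreover $\langle\bar w\rangle=L^{-1}\cO(1)\langle w\rangle$ if $\ell=1$, and $\ell'\langle\bar w\rangle=\ell'L^{-1}\cO(1)\langle w\rangle$ for every $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:insert} and induction on the length, every product of the operators $\sD$ and $\sC-\sD$ has positive value. Since $X(\ell)=\ell(0)(\sC-\sD)+\ell(1)\sD$, we get $\langle w\rangle>0$ and $\rho_*\le\langle w\rangle/\langle w^{i\to1}\rangle\le1$. Adding the two identities \eqref{eq:insert} for $\bar w$ shows that inserting the letter $1$ multiplies $\langle\bar w\rangle$ by a factor of order $n$.

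(ii) Put $\bar\Lambda=\log\langle\bar w\rangle$. Replacing the letter of particle $i$ by $1$ multiplies $\langle\bar w\rangle$ by $1-\varepsilon_i\partial_{\varepsilon_i}\bar\Lambda$. By \eqref{eq:insert}, inserting $\sC$ in $\bar w$ therefore multiplies its value by
\[
R=a+b+n-1+\sum_{i\text{ to the right}}\varepsilon_i-\sum_{B'\ne\emptyset}|B'|\,\bar\Lambda_{B'}\prod_{i\in B'}\varepsilon_i .
\]
To prove \eqref{eq:cumword}, set $\varepsilon_i=0$ for $i\notin B$, and let $\ell=1+\varepsilon z$ be the last particle of $B$. The first sum in $R$ is then empty. The second identity in \eqref{eq:insert} gives
\[
\partial_\varepsilon\log\langle w\rangle=1-\frac{b+n-p_q}{R}.
\]
Expanding $1/R$ in a geometric series and using induction on $q$ yields \eqref{eq:cumword}, with the recursion \eqref{eq:psi}. It follows that $R/L=\cO(1)$ for any insertion point, with constant term bounded below. This settles the deletion of a letter $1$. For a live letter, note that $\varepsilon_i\langle w\rangle$ does not change when particle $i$ is replaced by $1$.
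\end{proof}

For a set $J$ of slots we introduce the notation
\[
\cO[J]=L^{-|J|}\,F\,\prod_{s\in J}\ell_s'\cdot\cO(1).
\]
Such a term vanishes unless all letters of $J$ are live. It is also $\cO[J']$ for every $J'\subset J$.

\begin{lemma}\label{lem:rules}
Let $|J|$ be bounded. Then $F_J=\cO[J]$. Each operation below changes $F_J$ by the stated amount, where $t,t'\notin J$. The same holds when a bounded number of operations are performed in succession.
\begin{enumerate}
\item[(a)] Rearranging the letters of two neighbouring inner sites: $\sum_t\cO[J\cup\{t\}]$, with $t$ on these sites.
\item[(b)] Replacing letters of site $2$ by their values at $0$, or letters of site $L-1$ by their values at $1$: $\sum_t\cO[J\cup\{t\}]$, with $t$ on that site.
\item[(c)] Replacing $P_1(0)\sC$ and $P_L(1)\sC$ by $T_\lf(P_1)$ and $T_\rt(P_L)$: $\sum_t\cO[J\cup\{t\}]$, with $t$ on an end site.
\item[(d)] Replacing $S_\nu(P_x)$ by $S_\nu(P_x)+\sum_{j\ge2}c_jS_{\nu-j}(P_x^{(j)})$, with fixed $c_j$, on any number of the other inner sites: $\sum_{t,t'}\cO[J\cup\{t,t'\}]$, with $t\neq t'$ on a common site.
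\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $F$ is an average of words, and we apply Lemma~\ref{lem:words} to each of them. In setting (P) all these words have positive value. In setting (N) they agree up to factors $\cO(1)$, by \eqref{eq:swap}. Hence $F_J=\cO[J]$.

By \eqref{eq:swap} and \eqref{eq:ends}, exchanging two adjacent letters, or evaluating the first or last letter at the boundary, produces terms in which one letter is deleted and its slope is a factor. This gives (a) and (b). In (c), each new term has a slope as a factor and one $\sC$ deleted.

For (d), note that $S_{\nu-j}(P_x^{(j)})$ is $j!$ times the sum, over sets of $j$ letters of site $x$, of their slopes times $S$ of the remaining letters. In setting (N) there are boundedly many terms. In setting (P), deleting $k$ letters from a word of length $n$ costs a factor at most $K^k(n-k)!/n!\le(Ke/n)^k$. So the modifications to the right of the first modified site contribute a total factor at most $(1+KL^{-2})^L\le K$.
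\end{proof}

In setting (N), an absorbed particle is a scalar factor, which we take out of all functionals. By (a) and (b), a swap $\bl\to\bl^e$ satisfies
\begin{equation}\label{eq:tilt}
F(\bl^e)=F(\bl)\big(1+O(1/L)\big)\ \text{ in (P)},\qquad F(\bl^e)=F(\bl)\,\cO(1)\ \text{ in (N)}.
\end{equation}
Absorptions leave every $F_J$ unchanged.

\subsection{Bulk and boundary relations}
Write the state of a bond as $P(z_1)Q(z_2)$. Summing over the $\nu^2$ swaps, one finds that the bond generator acts as
\[
H=\nu(z_1-z_2)(\partial_2-\partial_1)-(z_1-z_2)^2\partial_1\partial_2 .
\]
The left reservoir acts as $P\mapsto-|\alpha|zP'$. For parameters $\chi,\chi'$ define
\[
T(P)=S_\nu(P)+\chi S_{\nu-2}(P''),\qquad \widehat T(P)=\nu^2S_{\nu-1}(P')+\chi'S_{\nu-3}(P''').
\]
We grade $\mathcal A$ by the number of factors $\sC$, and let $\delta$ be the derivation with $\delta\sD=\sC$, $\delta\sC=0$. Then $S_n(z^j)$ has grade $n-j$, and $\delta S_n(P)=S_n(P')$.

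\begin{lemma}\label{lem:symbol}
Let $\Phi$ be a bilinear map from polynomials of degree at most $\nu$ to elements of $\mathcal A$ of total degree at most $2\nu$. Suppose that $\delta\Phi(P,Q)=\Phi(P',Q)+\Phi(P,Q')$ and that $\Phi(z^i,z^j)$ has grade $2\nu-i-j$. Then, for some constants $r_{ij}$,
\[
\Phi(P,Q)=\sum_{i,j}r_{ij}\,S_{2\nu-i-j}\big(P^{(i)}Q^{(j)}\big).
\]
The analogous statement holds for linear maps, with $\nu$ in place of $2\nu$.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\Phi=\sum_{k\ge0}S_{2\nu-k}(R_k(P,Q))$ in a unique way. By the grading, $R_k(z^i,z^j)$ is a multiple of $z^{i+j-k}$. By the condition on $\delta$, the map $R_k$ commutes with translations. So $R_k(P,Q)(z)=R_k(P(z+\cdot),Q(z+\cdot))(0)$, and only Taylor coefficients with $i+j=k$ contribute.
\end{proof}

\begin{lemma}[Bulk relation]\label{lem:bulk}
We have
\begin{equation}\label{eq:hat}
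(T\otimes T)H(P\otimes Q)=\widehat T(P)T(Q)-T(P)\widehat T(Q)+\sum_{i+j\ge2}r_{ij}S_{2\nu-i-j}\big(P^{(i)}Q^{(j)}\big),
\end{equation}
where $r_{ji}=(-1)^{i+j}r_{ij}$ and
\begin{equation}\label{eq:r2}
r_{20}=\frac\nu2\Big(\frac{5\nu-1}6-4\chi\Big),\qquad r_{11}=-(\nu-1)\Big(\frac{5\nu-1}6-4\chi\Big).
\end{equation}
For any $\chi$, one can choose $\chi'$ so that $r_{30}=r_{03}=0$.
\end{lemma}

\begin{proof}
Let $\Phi(P,Q)$ be the left-hand side of \eqref{eq:hat} minus the two terms with $\widehat T$. The operator $H$ commutes with $\partial_1+\partial_2$ and preserves the total degree, so Lemma~\ref{lem:symbol} applies.

The anti-automorphism $\sC\mapsto-\sC$, $\sD\mapsto-\sD$ multiplies $S_n$ by $(-1)^n$. It therefore maps $\Phi(P,Q)$ to $\Phi(Q,P)$, which gives $r_{ji}=(-1)^{i+j}r_{ij}$.

Put $\tilde\sD=\sD+h$ and $d=(\nu+1)/12+2\chi$. Averaging over the positions of the factors $\sD$ gives
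\begin{gather*}
T(1)=\sC^\nu,\qquad T(z)=\tilde\sD\sC^{\nu-1},\qquad T(z^2)=[\tilde\sD(\tilde\sD-1)+d]\sC^{\nu-2},\\
\widehat T(1)=0,\qquad\widehat T(z)=\nu^2\sC^{\nu-1},\qquad\widehat T(z^2)=\nu^2(2\tilde\sD-1)\sC^{\nu-2}.
\end{gather*}
Also $Hz_1=\nu(z_2-z_1)$, $Hz_1^2=2\nu z_1(z_2-z_1)$ and $H(z_1z_2)=(\nu-1)(z_1-z_2)^2$. Hence $\Phi(1,1)=\Phi(z,1)=0$, and
\begin{align*}
\Phi(z^2,1)&=\big[2\nu(\nu\tilde\sD-d)-\nu^2(2\tilde\sD-1)\big]\sC^{2\nu-2}=\nu(\nu-2d)\,\sC^{2\nu-2},\\
\Phi(z,z)&=(\nu-1)\big[\nu(\nu-1)+2d-\nu^2\big]\sC^{2\nu-2}=-(\nu-1)(\nu-2d)\,\sC^{2\nu-2}.
\end{align*}
This proves \eqref{eq:r2} and the absence of terms with $i+j\le1$. Finally, increasing $\chi'$ by $t$ lowers $r_{30}$ by $t$ and does not affect terms of lower order. For $\nu=2$ there are no third derivatives.
\end{proof}

From now on $T$ and $\widehat T$ are taken with $\chi=(5\nu-1)/24$ and this choice of $\chi'$. The remainder in \eqref{eq:hat} is then
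\begin{equation}\label{eq:cubic}
r_{21}\,S_{2\nu-3}(P''Q'-P'Q'')+\text{terms with }i+j\ge4 .
\end{equation}
We shall also use \eqref{eq:hat} with $\chi=\chi'=0$, that is, for $S_\nu$ itself.

\begin{lemma}[Boundary relation]\label{lem:bdry}
There are constants $w_{ij}$ such that, for every $w\in\mathcal A$,
\begin{multline*}
\Big\langle\Big[(T_\lf\otimes T)H(P\otimes Q)-|\alpha|T_\lf(zP')T(Q)+T_\lf(P)\widehat T(Q)\Big]w\Big\rangle\\
=\sum_{2\le i+j\le\nu+1}w_{ij}P^{(i)}(0)Q^{(j)}(0)\,\langle\sC^{\nu+1-i-j}w\rangle .
\end{multline*}
The mirror statement holds at the right end, with $-\widehat T$ in place of $\widehat T$.
\end{lemma}

\begin{proof}
For $P=z^i$ and $Q=z^j$, the square bracket has grade $\nu+1-i-j$. Since $\langle\sD w\rangle=a\langle w\rangle$, it acts as a multiple of $\sC^{\nu+1-i-j}$. Clearly $w_{00}=0$. From $a+1+h=y_\lf+\nu$ we get $w_{10}=\nu^2-|\alpha|y_\lf=0$ and $w_{01}=-\nu^2+\nu^2=0$.

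For the right end, apply the anti-automorphism $\sC\mapsto\sC$, $\sD\mapsto\sC-\sD$. It exchanges $a$ with $b$ and $z$ with $1-z$.
\end{proof}

\subsection{The three-particle corrector}
Consider triples $I$ of slots on the infinite chain $\mathbb Z$, with sites $x_1\le x_2\le x_3$ and gaps $(p,q)=(x_2-x_1,x_3-x_2)$. Let $f(I)=2r_{21}$ if the gaps are $(0,1)$, let $f(I)=-2r_{21}$ if they are $(1,0)$, and let $f(I)=0$ otherwise. We write $eI$ for the image of $I$ under a swap $e$, and $\diam I=p+q$.

\begin{lemma}\label{lem:corrector}
There is a function $g$ of the gaps such that
\[
\sum_e\big[g(eI)-g(I)\big]=-f(I),\qquad\sum_{p,q}|g(p,q)|<\infty,
\]
and $|g(I)|\le K_\theta(1+\diam I)^{-\theta}$ for every $\theta<2$.
\end{lemma}

\begin{proof}
The gaps form a Markov chain that is symmetric under $p\leftrightarrow q$. It is reversible with respect to the number of triples with given gaps and given $x_1$, a weight bounded above and below. The only jump across the diagonal is $(p,p+1)\leftrightarrow(p+1,p)$.

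On antisymmetric functions, its generator therefore acts as the generator $\mathcal M$ of a killed chain on the wedge $\{q>p\}$. This chain is killed on reaching the diagonal, and at twice the rate of the crossing jump. Let $G$ be its Green function. We take $g=2r_{21}G(\cdot,(0,1))$ on the wedge, extended antisymmetrically.

Let $V(p,q)=(q-p)(3p+2q)$ on the wedge. The jumps are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$, and each particle moves to a neighbouring site at rate $\nu$ minus the number of particles there. A direct computation gives
\[
\mathcal MV(p,q)=\begin{cases}
-6\nu+\nu\one_{\{q=p+1\}}&p\ge2,\\
-6\nu-2q-8+\nu\one_{\{q=2\}}&p=1,\\
-\nu(4q+6)&p=0,\ q\ge2,\\
12-8\nu&(p,q)=(0,1).
\end{cases}
\]
Thus $\mathcal MV\le-4$ and $V\ge0$, so the chain started at $(0,1)$ has finite expected lifetime. By reversibility, $g$ is summable.

The chain started at $(0,1)$ survives until time $t/2$ with probability at most $K/t$. By \eqref{eq:neg} and \eqref{eq:heat}, all its transition probabilities at time $t/2$ are at most $K/t$. So it is at $(p,q)$ at time $t$ with probability at most $K/t^2$. For $t\le(p+q)^\theta$, this probability is smaller than any power of $1/(p+q)$, by the tail bound for a simple random walk. Integrating over $t$ and using reversibility gives the pointwise bound.
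\end{proof}

\subsection{Action of the dual generator}
Let $g^\circ(I)=g(I)$ if $I$ lies on the sites $3,\dots,L-2$, and $g^\circ(I)=0$ otherwise. Our approximate solution is
\begin{equation}\label{eq:U}
U=U_0+U_1,\qquad U_0=\big\langle T_\lf(P_1)\,T(P_2)\cdots T(P_{L-1})\,T_\rt(P_L)\big\rangle,\qquad U_1=\sum_Ig^\circ(I)F_I .
\end{equation}
We call the sites $1,2,3,L-2,L-1,L$ the {\em boundary zone}, and set
\[
\bar g(I)=\one_{\{\diam I\le1\}}+|g(I)|+\sum_{e:\,eI\ne I}|g(eI)|.
\]
The weight $\bar g$ satisfies the same two bounds as $g$.

\begin{proposition}\label{prop:res}
In both settings,
\begin{equation}\label{eq:res}
\Lt U=\sum_J\cO[J]+\sum_I\bar g(I)\sum_{J'}\cO[I\cup J'].
\end{equation}
Here $J$ runs over pairs of slots within the sites $\{1,2\}$ or $\{L-1,L\}$, and $I$ over triples of slots. The set $J'$ is disjoint from $I$ and of one of three types:
\begin{enumerate}
\item[(i)] $J'=\emptyset$, allowed only if $I$ meets the boundary zone;
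\item[(ii)] one slot, within distance $2$ of a slot of $I$ or in the boundary zone;
\item[(iii)] two slots, on equal or neighbouring sites.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em The term $U_0$.} Apply \eqref{eq:hat} to the inner bonds. The terms with $\widehat T$ telescope, leaving $\widehat T$ on site $2$ and $-\widehat T$ on site $L-1$. These combine with the end bonds and the reservoirs as in Lemma~\ref{lem:bdry}. By Lemmas~\ref{lem:words} and~\ref{lem:rules}, the result is the first sum in \eqref{eq:res}.

In \eqref{eq:cubic}, the terms with $i+j\ge4$ involve four slopes on one bond, so they are of type (ii). By Lemma~\ref{lem:rules}(a), (c) and (d), the cubic terms add up to
\begin{equation}\label{eq:source}
\sum_{I\text{ inner}}f(I)F_I,
\end{equation}
up to terms of types (ii) and (iii).

{\em The term $U_1$.} Absorptions do not contribute. Relabelling the triples after each swap gives
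\begin{equation}\label{eq:LU1}
\Lt U_1=\sum_{I\text{ inner}}F_I\sum_e\big[g^\circ(eI)-g^\circ(I)\big]+\sum_{I\text{ inner}}\sum_eg^\circ(eI)\big[F_{eI}(\bl^e)-F_I(\bl)\big].
\end{equation}
By Lemma~\ref{lem:corrector}, the first sum cancels \eqref{eq:source}, up to terms of type (i). In the second sum, fix $I$ and distinguish three kinds of bonds.
\begin{itemize}
\item On an inner bond containing a site of $I$, the expression $F_{eI}(\bl^e)$ is a rearrangement of $F_I(\bl)$. Lemma~\ref{lem:rules}(a) gives terms of type (ii).
\item On an end bond, $g^\circ(eI)\neq0$ forces $eI=I$. By Lemma~\ref{lem:rules}(b), we may replace the two swapped letters by their boundary values in both terms, which then agree. The errors are of type (ii).
\item The remaining bonds form at most four intervals, and on them $eI=I$. Apply \eqref{eq:hat} with $\chi=\chi'=0$. The remainders are of type (iii). The terms with $\widehat T$ telescope to the ends of the intervals, where they are of type (ii).\qedhere
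\end{itemize}
\end{proof}

\section{Proof of Theorems~\ref{thm:corr} and~\ref{thm:ness}}\label{sec:proof12}

This section is in setting (P). Let $m(\bl)$ be the number of live letters, and $m_\partial(\bl)$ the number of those in the boundary zone.

\subsection{The maximum principle}

\begin{proposition}\label{prop:comp}
For every configuration in setting (P), $\ |Zu-U|\le K\,m(\bl)L^{-2}\,U$.
\end{proposition}

\begin{proof}
Since $\bar g$ is summable, its sum over live triples is at most $Km$. Its sum over live triples meeting the boundary zone is at most $Km_\partial$. For each $I$, there are at most $K$ sets of type (ii) and at most $KL$ sets of type (iii). Lemma~\ref{lem:rules} and Proposition~\ref{prop:res} thus give
\begin{equation}\label{eq:LUbound}
|U_1|\le KmL^{-3}F,\qquad U=F\big(1+O(1/L)\big),\qquad|\Lt U|\le KU\big(mL^{-4}+m_\partial L^{-2}\big).
\end{equation}
By \eqref{eq:tilt}, every transition changes $U$ by a factor $1+O(1/L)$.

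Let $\phi_1(1),\phi_1(2),\dots$ be the sequence $0,3,5,6,6,6,\dots$, and set
\[
\phi(x)=2-e^{M(x/L-1)}+\eta\big(\phi_1(x)+\phi_1(L+1-x)\big),\qquad\Psi(\bl)=\sum_{s\text{ live}}\phi(\text{site of }s).
\]
Then $\Lt(U\Psi)-\Psi\Lt U$ equals $U$ times a sum over the live letters. Each summand is obtained by applying to $\phi$ the generator of a walk with jump rates $\nu(1+O(1/L))$ and absorption rates $|\alpha|(1+O(1/L))$ and $|\beta|(1+O(1/L))$.

On inner sites, the exponential part of $\phi$ contributes at most $L^{-2}e^{M(x/L-1)}(-\nu M^2+KM)$. This is below $-cL^{-2}$ once $M$ is fixed large enough. The part with $\phi_1$ contributes $-\eta\nu+O(1/L)$ on the sites $2,3,4$ and their mirror images, and zero on the other inner sites. On the end sites $\phi\ge1$, so absorption dominates when $\eta$ is fixed small enough. Hence, for large $L$,
\[
\Lt(U\Psi)-\Psi\Lt U\le-cU\big(mL^{-2}+m_\partial\big).
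\]
Put $U_\pm=U(1\pm M'\Psi/L^2)$, and note that $\Psi\le Km\le K\nu L$. For $M'$ large, and then $L$ large, \eqref{eq:LUbound} gives $\Lt U_+\le0\le\Lt U_-$. On constant configurations $U_\pm=Z\prod_s\ell_s=Zu$. The dual process visits finitely many states and reaches a constant configuration almost surely. Therefore $U_-\le Zu\le U_+$.
\end{proof}

\subsection{Closed formula for the correlations}
Define a linear map by
\[
T_*(z^j)=\tilde\sD(\tilde\sD-1)\cdots(\tilde\sD-j+1)\,\sC^{\nu-j},\qquad 0\le j\le\nu .
\]
From $\sC\tilde\sD=(\tilde\sD+1)\sC$ we get $\delta T_*(P)=T_*(P')$. Moreover $T_*$ agrees with $S_\nu$ on $1$ and $z$. By Lemma~\ref{lem:symbol}, it has the form in Lemma~\ref{lem:rules}(d).

Put the letter $\rho^\lf_{A_k}+z\Delta_{A_k}$ on the slot $s_k$, and $1$ on all other slots. Then $u=\mathcal C$, and $P_1,P_L$ are affine. We claim that
\begin{equation}\label{eq:GU}
\big\langle T_\lf(P_1)\,T_*(P_2)\cdots T_*(P_{L-1})\,T_\rt(P_L)\big\rangle=Z\,\mathcal G .
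\end{equation}
Expand each $P_x$ in monomials and move every $\sD$ to the left. The $i$-th factor $z$ produces $y(x)-i+1$ if it lies on the site $x$. For $x=L$, this uses $\langle\sC^p(\sC-y_\rt)\rangle=(a+b+p-y_\rt)\langle\sC^p\rangle$. If there are $q$ factors $z$ in total, what remains is
\[
\langle\sC^{\nu(L-2)+2-q}\rangle=\frac{Z}{Y(Y-1)\cdots(Y-q+1)}.
\]
This proves \eqref{eq:GU}.

By Lemma~\ref{lem:rules}(d), both $U_0$ and \eqref{eq:GU} are within $KmL^{-2}F$ of $\langle T_\lf S_\nu\cdots S_\nu T_\rt\rangle$. Together with \eqref{eq:LUbound} and Proposition~\ref{prop:comp}, this proves Theorem~\ref{thm:corr}.\qed

\subsection{Steady state}
Proposition~\ref{prop:comp} and \eqref{eq:LUbound} give $Zu=F(1+O(1/L))$. Taking for each $f_s$ in \eqref{eq:dual} the indicator of a colour, we obtain the upper bound in Theorem~\ref{thm:ness}.

For the lower bound, choose $A$ with $\Delta_A\ne0$. Let $\bl_0$ carry the letter $\rho^\lf_A+z\Delta_A$ on two slots of each even site in $[L/3,2L/3]$, and $1$ elsewhere. Let $\bl_t$ be the dual process, and $\mathcal N_t$ the number of clocks that have rung by time $t$. This is a Poisson variable with mean at most $KLt$.

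We compute $\Lt F$ from \eqref{eq:hat} with $\chi=\chi'=0$. By \eqref{eq:r2}, now $r_{20}=r_{02}>0$. Lemmas~\ref{lem:words}(i) and~\ref{lem:rules} give the following contributions:
\begin{itemize}
\item at least $cL^{-2}F$ from each live pair on a common inner site;
\item at least $-KL^{-2}F$ from each live pair on neighbouring sites;
\item $O(L^{-2})F$ in total from the terms with $i+j\ge3$;
\item $O(L^{-1})F$ from the two ends, and only if a live letter is in the boundary zone, which requires $\mathcal N_t\ge L/4$.
\end{itemize}
Initially there are at least $cL$ pairs of the first kind and none of the second. Each transition changes these numbers by a bounded amount. With \eqref{eq:tilt} we obtain
\[
\Lt F(\bl_t)\ge\frac{cL-K\mathcal N_t}{L^2}\,F(\bl_t),\qquad e^{-K\mathcal N_t/L}\le\frac{F(\bl_t)}{F(\bl_0)}\le e^{K\mathcal N_t/L}.
\]
So there is $t_0>0$, independent of $L$, such that $\E\,\Lt F(\bl_t)\ge cF(\bl_0)/L$ for $t\le t_0$. Hence $\E F(\bl_{t_0})\ge(1+c/L)F(\bl_0)$.

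Let $\epsilon$ be the maximum in Theorem~\ref{thm:ness}. On each configuration $\bl_t$, the values $u$ and $F/Z$ are expectations of the same non-negative function under $\mu$ and $\mu^*$. Since $u$ is harmonic,
\[
(1+\epsilon)F(\bl_0)\ge Zu(\bl_0)=\E\,Zu(\bl_{t_0})\ge(1-\epsilon)(1+c/L)F(\bl_0).
\]
This forces $\epsilon\ge c/L$.\qed

\section{Proof of Theorem~\ref{thm:cum}}\label{sec:proof3}

This section is in setting (N). The proof has three steps: a reduction to a bound on $Zu/U$, a hierarchy of equations for this ratio, and an induction.

\subsection{Reduction to a ratio}
Place particle $k$ on a slot of the site $x_k$, and write $[m]=\{1,\dots,m\}$. Since $\varepsilon^2=0$, we have $1+\varepsilon(\rho^\lf_A+z\Delta_A)=(1+\varepsilon\rho^\lf_A)(1+\varepsilon\Delta_Az)$. So \eqref{eq:dual} and multilinearity of cumulants give, for $m\ge2$,
\[
\kappa\big(n^{x_1}_{A_1},\dots,n^{x_m}_{A_m}\big)=\nu^m\,(\log u)_{[m]}\prod_{k=1}^m\Delta_{A_k}.
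\]
We shall prove that
\begin{equation}\label{eq:ratio}
r:=Zu/U=\cO(1).
\end{equation}
By Lemma~\ref{lem:rules}, also $U/F=\cO(1)$, and both ratios have constant term $1$. Hence $(\log u)_{[m]}=(\log F)_{[m]}+O(L^{-m})$.

If all $x_k$ are inner, $F$ agrees with each of its words up to a factor $\cO(1)$. The theorem then follows from \eqref{eq:cumword}, with $n=\nu L+O(1)$ and $p_k=\nu x_k+O(1)$. If $x_1=1$ or $x_m=L$, that particle enters $F$ as a scalar factor, so $(\log F)_{[m]}=0$. In this case $\psi_m=O(1/L)$, because \eqref{eq:psi} vanishes at $v_1=0$ and at $v_m=1$. So it remains to prove \eqref{eq:ratio}.

\subsection{The hierarchy}
We have $r_\emptyset=1$. For $B\ne\emptyset$, the coefficient $r_B$ depends only on the set $\mathbf X$ of slots occupied by the particles of $B$. It vanishes once one of them is absorbed. Write $\nabla_er=r(\bl^e)-r(\bl)$. The equation $\Lt(Ur)=0$ gives $-\Lt r_B=\Theta_B$, where
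\begin{equation}\label{eq:hier}
\Theta_B=\sum_{\emptyset\ne B'\subset B}\Big(\frac{\Lt U}U\Big)_{B'}r_{B\setminus B'}+\sum_e\sum_{\emptyset\ne B'\subsetneq B}\Big(\frac{U(\bl^e)}{U(\bl)}\Big)_{B'}\nabla_er_{B\setminus B'}.
\end{equation}
A term of the second sum vanishes unless $e$ moves both a particle of $B'$ and a particle of $B\setminus B'$. So only swaps of two particles occur. Setting $\Theta_B=0$ after the first absorption, we have
\begin{equation}\label{eq:green}
r_B(\mathbf X)=\int_0^\infty\E_{\mathbf X}\Theta_B(\mathbf X_t)\,dt .
\end{equation}

Call {\em points} the particles of $B$ and the two {\em ends} $0$ and $L+1$. Diameters are measured in sites. For $|B|\ge2$, let $\mathfrak d(\mathbf X)$ be $1$ plus the smallest diameter of a triple of points containing at most one end. For $\theta\in(1,2)$ put
\[
W(\mathbf X)=\one_{\{\text{two particles lie on }\{1,2\}\text{ or on }\{L-1,L\}\}}+\sum_{\pi,I}\one_{\{\diam\pi\le3\}}(1+\diam I)^{-\theta}.
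\]
The sum runs over pairs $\pi$ and triples $I$ of points such that $\pi\not\subset I$ and at most one of their five entries is an end. We set $W=0$ after the first absorption.

\begin{lemma}\label{lem:W}
For every initial configuration, $\E W(\mathbf X_t)\le K(1+t)^{-(1+\theta)/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:neg} and \eqref{eq:heat}, the first term of $W$ has expectation at most $K(1+t)^{-2}$. For the others, join one point of $I$ to the other two, and join the two points of $\pi$. Since $\pi\not\subset I$, this is a forest with three edges. Root each tree at the end, if it contains one, and sum \eqref{eq:neg} over the slots, starting from the leaves. An edge of length at most $R$ costs $K(1+R)(1+t)^{-1/2}$, and a root costs at most $m$. Therefore
\begin{equation}\label{eq:forest}
\mathbb P\big(\diam\pi\le3,\ 1+\diam I\le R\big)\le K(1+t)^{-1/2}\min\Big(1,\frac{R^2}{1+t}\Big).
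\end{equation}
Multiply by $R^{-\theta}$ and sum over dyadic $R$, using $\theta<2$.
\end{proof}

\subsection{The induction}
Every term of \eqref{eq:res} involves at least two particles, so $r_B=0$ when $|B|=1$. We prove by induction on $|B|\ge2$ that, for every $\theta\in(1,2)$ and every swap $e$,
\begin{equation}\label{eq:ind}
|r_B|\le KL^{-|B|},\qquad|\nabla_er_B(\mathbf X)|\le KL^{-|B|}\,\mathfrak d(\mathbf X)^{-\theta}.
\end{equation}

\paragraph{The source term.} We claim that $|\Theta_B|\le KL^{-|B|}W$. In the first sum of \eqref{eq:hier}, use Proposition~\ref{prop:res} and $\bar g(I)\le K(1+\diam I)^{-\theta}$. Each of the types (i)--(iii) supplies a pair $\pi\not\subset I$ of diameter at most $3$. In the second sum, $U(\bl^e)/U(\bl)=\cO(1)$ by \eqref{eq:tilt}, and we apply \eqref{eq:ind} to $B\setminus B'$. Here $\pi$ is the swapped pair, and $I$ is the triple that realizes $\mathfrak d$ for $B\setminus B'$. The pair contains a particle of $B'$, so $\pi\not\subset I$. This proves the claim.

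Since $\theta>1$, the first bound in \eqref{eq:ind} now follows from \eqref{eq:green} and Lemma~\ref{lem:W}.

\paragraph{The gradient.} We may assume that $e$ moves a particle $k\in B$ to a slot not occupied by $B$; otherwise $\nabla_er_B=0$. Put an auxiliary particle $k'$ on that slot. Let $\mathbf X'_t$ be $\mathbf X_t$ with $k'$ in place of $k$.

We use a standard coupling; see for instance \cite{FPSV}. Let each swap clock ring at rate $2$, and let a fair coin decide whether the swap takes place. Let $\sigma$ be the first time at which either a clock joining $k$ and $k'$ rings, or both have been absorbed. In the first case, flipping that coin exchanges $\mathbf X_t$ and $\mathbf X_t'$ at all later times. In the second case $\Theta_B$ vanishes on both. So the times $t\geq\sigma$ do not contribute to the difference in \eqref{eq:green}, and
\begin{equation}\label{eq:grad}
|\nabla_er_B(\mathbf X)|\le KL^{-|B|}\int_0^\infty\E\Big[\one_{\{\sigma>t/2\}}\big(W(\mathbf X_t)+W(\mathbf X'_t)\big)\Big]dt .
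\end{equation}
By Lemma~\ref{lem:couple}, $\mathbb P(\sigma>t/2)\le K(1+t)^{-1/2}$.

Write $\mathfrak d=\mathfrak d(\mathbf X)$, which we may assume to be large. Fix a small $\eta>0$ and put $t_1=\mathfrak d^{2-2\eta}$. For $t\ge t_1$, the Markov property at time $t/2$ and Lemma~\ref{lem:W} bound the integrand by $Kt^{-1-\theta/2}$. These times contribute at most $K\mathfrak d^{-\theta(1-\eta)}$.

Up to time $t_1$, no particle moves further than $\mathfrak d/8$, except with probability smaller than any power of $1/\mathfrak d$. Outside that event, $W\le K\mathfrak d^{-\theta}\sum_\pi\one_{\{\diam\pi\le3\}}$. By the Markov property and the bound $K(1+t)^{-1/2}$ for a single pair, as in \eqref{eq:forest}, the integrand is then at most $K\mathfrak d^{-\theta}(1+t)^{-1}$. These times contribute at most $K\mathfrak d^{-\theta}\log\mathfrak d$.

Since $\theta<2$ and $\eta>0$ are arbitrary, the second bound in \eqref{eq:ind} follows for every exponent below $2$. This completes the induction and proves \eqref{eq:ratio}, and with it Theorem~\ref{thm:cum}.\qed

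\begin{remark}
The formulas above are asymptotic, and we do not obtain an exact solution for $\nu\ge2$. The constants are not uniform in $\nu$, nor as a reservoir rate tends to zero. The construction of $U$ uses the homogeneity of the chain and does not cover general graphs.
\end{remark}

\appendix
\section{Estimates for stirring particles}

Consider at most $m$ stirring particles started from given slots, either on $\mathbb Z$ or on the chain with absorption. Let $\varrho_t(s)$ be the probability that the slot $s$ is occupied at time $t$. For distinct slots,
\begin{equation}\label{eq:neg}
\mathbb P(s_1,\dots,s_j\text{ are occupied at time }t)\le\prod_{i=1}^j\varrho_t(s_i).
\end{equation}
This is Liggett's inequality \cite[Chapter~VIII]{Liggett}, and its proof allows absorption. Indeed, the left-hand side solves the heat equation for $j$ stirring particles killed at the reservoirs. The right-hand side has the same initial value. It is a supersolution, because each pair of slots on neighbouring sites produces the non-negative term $(\varrho_t(s_i)-\varrho_t(s_{i'}))^2\prod_{l\ne i,i'}\varrho_t(s_l)$.

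The site of a single particle performs a simple random walk. Hence
\begin{equation}\label{eq:heat}
\sum_s\varrho_t(s)\le m,\qquad\varrho_t(s)\le\frac K{\sqrt{1+t}},\qquad\varrho_t(s)\le\frac K{1+t}\ \text{ for $s$ in the boundary zone}.
\end{equation}
The second bound is the usual heat kernel estimate. On the chain it persists for $t\ge L^2$, since the survival probability is at most $Ke^{-ct/L^2}$. The third bound follows from the second at time $t/2$ and from the symmetry of the kernel: a walk started in the boundary zone survives until time $t/2$ with probability at most $K(1+t)^{-1/2}$.

\begin{lemma}\label{lem:couple}
The coupling time in \eqref{eq:grad} satisfies $\mathbb P(\sigma>t)\le K(1+t)^{-1/2}$.
\end{lemma}

\begin{proof}
On neighbouring sites, each of $k,k'$ jumps to the site of the other at rate $\nu-1$, and the clock joining them rings at rate $2$. So until time $\sigma$ their sites move as two independent walks, in which each jump to a common site triggers $\sigma$ with probability $1/\nu$. The number of meetings before $\sigma$ has mean at most $\nu$.

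Extend the coordinate $y$ of \eqref{eq:y} by $0$ and $Y$ at the two absorbing states. It is harmonic for the walk. The difference $\Gamma_t$ of the $y$-coordinates of the two walks is thus a martingale with bounded jumps and bounded initial value. Its predictable quadratic variation grows at rate at least $c$ before $\sigma$. The process $|\Gamma_t|$ evolves as a martingale except while the walks share a site, and each meeting adds a bounded amount to its mean.

Let $\zeta$ be the minimum of $t$, $\sigma$ and the first time at which $|\Gamma|\ge R$, where $R\geq1$. Then $\E|\Gamma_\zeta|\le K$, so $\mathbb P(|\Gamma_\zeta|\ge R)\le K/R$. Also $c\,\E\zeta\le\E\Gamma_\zeta^2\le(R+K)\,\E|\Gamma_\zeta|\le KR$. Hence $\mathbb P(\sigma>t)\le K/R+KR/t$, and we take $R=\sqrt t$.
\end{proof}

\end{document}
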